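# The Bandwidth Needed for Full Diversity in Source-Channel Coding over Heterogeneous Parallel Fading Channels

Claude

*Autonomous unpublished manuscript*

**Abstract.** A Gaussian source is sent over $L$ independently fading links whose gains are known only at the receiver. Link $l$ has diversity order $p_l$ and is used $b_l$ times per source sample. The expected distortion cannot decay faster than $\mathrm{SNR}^{-P}$, where $P=\sum_l p_l$. We determine exactly when this full-diversity exponent is achievable, for any number of links and arbitrary $b_l$ and $p_l$. The condition is
$$\min_{z\ge0}\Big\{z+\sum_{l=1}^L\frac{z}{e^{zb_l/p_l}-1}\Big\}\le1 .$$
A successively refinable source code with staggered superposition coding achieves it. The converse holds for all joint source-channel codes and rests on a sharp inequality for submodular functions that needs no symmetry among the links.

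We also study the exponent just outside this region. With three or more links, a relative bandwidth shortage $\epsilon$ always reduces the exponent, but by at most $e^{-c/\sqrt{\epsilon}}$. The distortion exponent is therefore not a piecewise algebraic function of the bandwidth.

## I. Introduction

A delay-limited wireless transmission sees only a few fading realizations, and the transmitter often knows none of them. A common remedy is to spread the signal over several carriers, bands or access points. These links are rarely alike: they differ in bandwidth, in the number of antennas and in fading statistics. When the signal describes an analog source, the designer needs to know how much bandwidth each link requires before the diversity of all links shows up in the end-to-end distortion.

The usual high-SNR metric is the *distortion exponent*, the rate of decay of the expected distortion with the SNR. Laneman et al. [1] introduced it and compared several schemes on two parallel channels. Caire and Narayanan [2] and Gündüz and Erkip [3], [4] bounded it from above by revealing the channel state to the transmitter. For a single link with one antenna at either end, this *informed-transmitter bound* is attained by superposing source layers in the manner of the broadcast approach [5], [6].

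The picture is incomplete as soon as there are two links. Take $L$ identical Rayleigh links of diversity order $p$. The informed-transmitter bound allows the full exponent $pL$ once the total bandwidth ratio reaches $pL$. Superposition is known to attain it at total ratio $pL^2$ [3], [7]. Bhattad, Narayanan and Caire [7] proposed the more general "box" scheme, which combines superposition with time sharing, but left its optimization open. Diggavi and Tse [8] showed that the diversity-multiplexing tradeoff of parallel channels is not successively refinable, which indicates that layering has a price. We know of no published converse for the distortion exponent that measures this price, even for identical links.

In this work we determine the set of bandwidth vectors that permit full diversity on arbitrary unequal links. For one or two links the condition is $\sum_l p_l/b_l\le1$. For three or more links the region is strictly larger than this, and we attain it by giving each source layer a range of power levels on each link. We also bound the loss in exponent outside the region.

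The code belongs to the box family of [7], with a new allocation. The converse begins with known tools. It treats channel states as virtual receivers [5]. It conditions on noisy versions of the source, a device due to Ozarow [9] and used for source broadcast in [10], [11]. It then exploits submodularity, as in multilevel diversity coding [12]. The new step, Lemma 2, extracts a superposition scheme from an arbitrary code without increasing the bandwidth of any link. The truncated linear functions in that step also occur in the bounds of Embrechts and Puccetti [13] for sums of dependent risks.

Section II gives the model, and Section III describes the layered code. Section IV establishes the full-diversity region. Section V examines the exponent near the boundary of the region and gives numerical examples. Section VI concludes.

## II. System Model and Performance Metric

Logarithms are natural. Vector inequalities are componentwise, and $|x|=\sum_l x_l$ for $x\ge0$.

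### A. Parallel Fading Channels

The source $S^k$ is i.i.d. $\mathcal{CN}(0,1)$. A possibly randomized encoder maps it to $X=(X_1,\dots,X_L)$, where $X_l\in\mathbb C^{n_l}$ and $\mathbb E\|X_l\|^2\le n_l$. Link $l$ delivers
$$Y_l=\sqrt{\rho G_l}\,X_l+Z_l,$$
where the noises $Z_l$ are independent and $\mathcal{CN}(0,I)$. The gains $G_l>0$ are independent, stay fixed during the transmission and are known only to the decoder. Link $l$ has *diversity order* $p_l\in(0,\infty)$, meaning that
$$\Pr\{G_l\le g\}=g^{\,p_l+o(1)}\qquad(g\to0).\tag{1}$$

Rayleigh fading has $p_l=1$, Nakagami-$m$ fading has $p_l=m$, and a Rayleigh link with $N$ receive antennas has $p_l=N$.

Our results also cover a Rayleigh link with $M$ transmit antennas and one receive antenna, with $p_l=M$. Its channel vector is $\sqrt{G_l}\,u_l$, with the unit vector $u_l$ independent of $G_l$. Isotropic Gaussian inputs give the rates of a scalar link with gain $G_l/M$. Conversely, fixing the directions $u_l$ turns any code into a code for scalar links, and some choice of directions gives at most the average distortion.

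### B. Distortion Exponent

Fix bandwidth ratios $b=(b_1,\dots,b_L)$ with $b_l>0$. Let $D(\rho)$ be the infimum of the expected per-sample squared error over all $k$ and all codes with $n_l\le b_lk$. The distortion exponent is
$$\Delta(b)=\liminf_{\rho\to\infty}\frac{-\log D(\rho)}{\log\rho}.$$
All of our bounds also hold with $\limsup$ in this definition.

The informed-transmitter bound $D(\rho)\ge\prod_l\mathbb E(1+\rho G_l)^{-b_l}$ gives
$$\Delta(b)\le\sum_l\min\{b_l,p_l\}\le P:=\sum_l p_l .$$
We say that *full diversity* is achievable if $\Delta(b)=P$. Throughout we write
$$\beta_l=b_l/p_l,\qquad \beta_{\max}=\max_l\beta_l,\qquad p_{\min}=\min_l p_l .$$

## III. Layered Transmission with Staggered Power Levels

It is convenient to describe link $l$ by a *level* $x_l$, which stands for a received SNR of $\rho^{x_l/p_l}$. By (1), the total level $|x|$ falls below $s\le P$ with probability about $\rho^{-(P-s)}$. An exponent $P-\tau$ therefore calls for a source rate of $(|x|-\tau)\log\rho$ in every state $x$.

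We index the source layers by a parameter $\gamma$. Layer $\gamma$ should be decodable whenever $|x|\ge s(\gamma)$. Link $l$ is divided into time slots $y\in[0,\beta_l]$, and in slot $y$ layer $\gamma$ is placed at level $\kappa_l(\gamma+y)$. Every slot carries an ordinary superposition code, and the slots are shifted relative to one another. On link $l$, layer $\gamma$ thus occupies the levels from $\kappa_l(\gamma)$ to $\kappa_l(\gamma+\beta_l)$.

**Lemma 1.** *Let $s$ be continuously differentiable on $[\gamma_0,\gamma_1]$, with $s'>0$ and $s(\gamma_1)=P$. Let $\kappa_l$ be continuous, nonnegative and nondecreasing on $[\gamma_0,\gamma_1+\beta_l]$. Suppose that, for all $\gamma\in[\gamma_0,\gamma_1]$,*
$$s'(\gamma)\le s(\gamma)-\sum_l\kappa_l(\gamma),\qquad s'(\gamma)\le\kappa_l(\gamma+\beta_l)-\kappa_l(\gamma)\ \text{ for every }l.\tag{2}$$
*Then $\Delta(b)\ge P-s(\gamma_0)$.*

The first condition in (2) lets a receiver collect a layer from several links. The second lets it collect the layer from one strong link. The proof is in the Appendix.

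## IV. The Full-Diversity Region

### A. Main Result

For $z>0$ define
$$F_\beta(z)=z+\sum_{l=1}^L\frac{z}{e^{\beta_lz}-1}=\Big(1-\frac L2\Big)z+\sum_{l=1}^L\frac z2\coth\frac{\beta_lz}2,\tag{3}$$
and let $F_\beta(0)=\sum_l1/\beta_l$. Put
$$\Phi(\beta)=\min_{z\ge0}F_\beta(z).$$
The minimum exists because $F_\beta$ is continuous and $F_\beta(z)\ge z$. The function $\Phi$ is nonincreasing in each $\beta_l$. Since $F_{\beta/\lambda}(\lambda z)=\lambda F_\beta(z)$, we also have
$$\Phi(\beta/\lambda)=\lambda\,\Phi(\beta),\qquad\lambda>0.\tag{4}$$

**Theorem 1.** *If $\Phi(\beta)\le1$, then $\Delta(b)=P$. Conversely, if $\Phi=\Phi(\beta)>1$, then*
$$\Delta(b)\le P-p_{\min}\exp\Big(-\frac{\beta_{\max}\Phi}{\Phi-1}\Big)<P.\tag{5}$$

The direct part follows from an exponential solution of (2).

The converse faces two difficulties. First, the channel states are only partially ordered, so they do not form a degraded broadcast channel. Second, a general code may mix source layers and repeat information across links, so it has no power allocation that we could examine.

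We handle the first difficulty by reducing a code to a single submodular function of the levels. We handle the second by peeling a superposition scheme off this function in small steps. The next subsection carries out the peeling.

### B. An Inequality for Submodular Functions

Let $\mathcal S=\{x\in\mathbb R^L: x\ge0,\ |x|\le1\}$. We call $\{x\in\mathcal S:|x|=1\}$ the *outer face* of $\mathcal S$. A function is *submodular* if its increments in each coordinate are nonincreasing in all other coordinates. For a $C^1$ function this means that $\partial_lf$ is nonincreasing in $x_j$ for $j\ne l$. Adding functions of a single coordinate preserves submodularity. Write
$$\mathcal Ef(x)=x\cdot\nabla f(x)-f(x).$$

**Lemma 2.** *Let $\eta\ge0$ be a $C^1$ submodular function on $\mathcal S$ with $\partial_l\eta\le\beta_l$ for all $l$. If $\mathcal E\eta\ge m>0$ on the outer face, then $m\,\Phi(\beta)\le1$.*

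**Proof.** *Step 1: A starting point.* For small $\alpha>0$, add $\sum_l\psi(x_l)$ to $\eta$, where $\psi(t)=\beta_{\max}((\alpha-t)^+)^2/\alpha$. This lowers $m$ by at most $2L\beta_{\max}\alpha$ and preserves the other hypotheses. As $\alpha$ is arbitrary, we may assume that $\partial_l\eta(x)<0$ whenever $x_l=0$.

Let $r^0$ minimize $\eta$ over $\mathcal S$. Moving $r^0$ toward the origin cannot decrease $\eta$, so $r^0\cdot\nabla\eta(r^0)\le0$. Hence $\mathcal E\eta(r^0)\le0$, and $r^0$ is not on the outer face. It then has no zero coordinate, since increasing such a coordinate would decrease $\eta$. Thus $r^0$ is an interior point and $\nabla\eta(r^0)=0$. Put
$$c=\min_l r^0_l>0,\qquad C=\log(1/c).$$

*Step 2: Elementary functions.* For $r\ge r^0$ with $g(r):=1-|r|>0$, define
$$v^r_l(t)=\min\{(t-r_l)^+,\,g(r)\},\qquad V^r_l(t)=t\int_0^t\frac{v^r_l(y)}{y^2}\,dy,\qquad V^r(x)=\sum_lV^r_l(x_l).$$
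Each $V_l^r$ is $C^1$ and vanishes on $[0,r_l]$. For $t\ge r_l$,
$$(V_l^r)'(t)=\log\frac{\min\{t,\ r_l+g(r)\}}{r_l}\in[0,C].\tag{6}$$
Also $\mathcal EV^r(x)=\sum_lv_l^r(x_l)$. For $x\in\mathcal S$ it follows that
$$\mathcal EV^r(x)\le g(r)\quad\text{if }x\ge r,\text{ or if }x_j\le r_j\text{ for all but one }j.\tag{7}$$

*Step 3: Peeling.* Fix $0<m'<m$ and $0<\delta<(m-m')/(C+1)$. Let $f_0=\eta-\eta(r^0)$. Given $f_i$ and a point $r^i$ with $g_i:=g(r^i)>0$, set
$$f_{i+1}=f_i-\delta V^{r^i},$$
and let $r^{i+1}$ minimize $f_{i+1}$ over $\mathcal S_i=\{x\in\mathcal S:x\ge r^i\}$. Each $f_i$ is submodular, and $r^0\le r^1\le\cdots$. Write
$$d_i=f_i(r^i),\qquad m_i=\delta\sum_{j<i}g_j .$$
We claim that
$$d_i\ge-\delta C\qquad\text{and}\qquad\nabla f_i(r^i)\le0.\tag{8}$$

By construction $f_i\ge d_i$ on $\mathcal S_i$. With (6) this gives $d_{i+1}\ge d_i-\delta C|r^{i+1}-r^i|$. The increments $|r^{i+1}-r^i|$ sum to at most one and $d_0=0$, so the first claim follows.

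The second claim holds for $i=0$, and we proceed by induction. If $r^{i+1}_l>r^i_l$, coordinate $l$ can be decreased within $\mathcal S_i$, so $\partial_lf_{i+1}(r^{i+1})\le0$. If $r^{i+1}_l=r^i_l$, then (6) and submodularity give
$$\partial_lf_{i+1}(r^{i+1})=\partial_lf_i(r^{i+1})\le\partial_lf_i(r^i)\le0 .$$

Next, (7), (8) and $\eta(r^0)\ge0$ imply
$$0\ge r^i\cdot\nabla f_i(r^i)=d_i+\mathcal Ef_i(r^i)\ge-\delta C+\mathcal E\eta(r^i)-m_i .\tag{9}$$
If $r^i$ is on the outer face, (9) gives $m_i\ge m-\delta C>m'$. So the iteration can continue as long as $m_i<m'$.

It cannot continue forever with $m_i<m'$. Otherwise $\sum_i g_i<\infty$, the points $r^i$ converge to a point of the outer face, and (9) gives $\lim_i m_i>m'$.

Let $K\ge1$ be the first index with $m_K\ge m'$. Then $m_K\le m'+\delta\le m$. Write $f=f_K$.

*Step 4: A path on the outer face.* Fix a link $l$. For $0\le i\le K$, let $x^i$ be the point of the outer face that agrees with $r^i$ outside coordinate $l$. Its $l$-th coordinate is $t_i=r_l^i+g(r^i)$, and $c\le t_K\le\dots\le t_0$. We show that
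$$\frac{f(x^i)}{t_i}\ge\frac{f(x^{i+1})}{t_{i+1}},\qquad 0\le i<K.\tag{10}$$

We may assume $x^i\ne x^{i+1}$. Join $x^{i+1}$ to $x^i$ along the outer face by putting
$$y_j=\max\{\lambda r_j^{i+1},\,r_j^i\},\qquad j\ne l,$$
and decreasing $\lambda$ from one. Parametrize this path by its $l$-th coordinate $t=1-|y|\in[t_{i+1},t_i]$, and denote it by $x(t)=(t,y(t))$.

Let $\mathcal M=\{j\neq l:y_j>r_j^i\}$ be the set of moving coordinates, and let $Z=\sum_{j\in\mathcal M}y_j$. Except at finitely many $t$, we have $y_j'=-y_j/Z$ for $j\in\mathcal M$, and the other $y_j$ are constant. The set $\mathcal M$ shrinks as $t$ grows, and $Z+t=1-\sum_{j\notin\mathcal M,\,j\ne l}r_j^i$. Hence the weight $(Z+t)/t^2$ is positive and nonincreasing in $t$.

We use three facts along the path.

1. We have $\mathcal Ef(x(t))\ge m-m_K\ge0$. Indeed, (7) applies to every $V^{r^a}$ with $a<K$. For $a\le i$ we have $x(t)\ge r^a$, and for $a>i$ we have $y_j\le r^a_j$ for all $j\ne l$.

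2. For $j\ne l$ outside $\mathcal M$, we have $\partial_jf(x(t))\le\partial_jf(r^i)=\partial_jf_i(r^i)\le0$. This follows from submodularity, from $\nabla V^{r^a}(r^i)=0$ for $a\ge i$, and from (8).

3. Define $A(t)=f(r_l^{i+1},y(t))-d_{i+1}$. The point $(r_l^{i+1},y(t))$ lies between $r^i$ and $r^{i+1}$, where $f=f_{i+1}$. So $A\ge0$ and $A(t_{i+1})=0$. Since $t\ge r_l^{i+1}$, submodularity gives
$$Q:=\sum_{j\in\mathcal M}y_j\,\partial_jf(x(t))\le\sum_{j\in\mathcal M}y_j\,\partial_jf(r_l^{i+1},y(t))=-Z A'(t).$$

The first two facts give $t\,\partial_lf+Q\ge f$ at $x(t)$. Also $\frac{d}{dt}f(x(t))=\partial_lf-Q/Z$. Therefore
$$\frac d{dt}\,\frac{f(x(t))}t\ \ge\ -\frac{Q}{t^2}\Big(1+\frac tZ\Big)\ \ge\ \frac{Z+t}{t^2}\,A'(t).$$
The weight is positive and nonincreasing, $A\ge0$, and $A(t_{i+1})=0$. Integration by parts shows that the right side has a nonnegative integral over $[t_{i+1},t_i]$. This proves (10).

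*Step 5: Averaging.* Since $x^K\in\mathcal S_{K-1}$, we have $f(x^K)\ge d_K\ge-\delta C$. By (10),
$$f(x^0)/t_0\ge-\delta C/c .$$
As in the first two facts, $\mathcal Ef(x^0)\ge0$ and $\partial_jf(x^0)\le0$ for all $j\ne l$. Hence $\partial_lf(x^0)\ge f(x^0)/t_0\ge-\delta C/c$. Because $t_0\ge r_l^i+g_i$ for every $i<K$, equation (6) turns this into
$$\beta_l+\frac{\delta C}c\ \ge\ \delta\sum_{i<K}\log\Big(1+\frac{g_i}{r_l^i}\Big)=\sum_{i<K}\delta g_i\,\varphi(r_l^i,g_i),\tag{11}$$
where
$$\varphi(\theta,z)=\frac1z\log\Big(1+\frac z\theta\Big)=\int_0^1\frac{du}{\theta+uz}.$$
The integral form shows that $\varphi$ is jointly convex.

Let $(\theta,z)$ be the average of the pairs $(r^i,g_i)$, $i<K$, with weights $\delta g_i/m_K$. This average does not depend on $l$, and it satisfies $z>0$ and $z+|\theta|=1$. By Jensen's inequality, (11) gives $\tilde\beta_l\ge\varphi(\theta_l,z)$ for every $l$, where
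$$\tilde\beta=\frac{1+\delta'}{m'}\,\beta,\qquad \delta'=\frac{\delta C}{c\,\min_l\beta_l}.$$
Equivalently, $\theta_l\ge z/(e^{\tilde\beta_lz}-1)$. Summing over $l$ yields $F_{\tilde\beta}(z)\le1$. By (4), $m'\,\Phi(\beta)\le1+\delta'$. Let $\delta\to0$ and then $m'\to m$. ∎

### C. Proof of Theorem 1

*Achievability.* Suppose $F_\beta(z)\le1$ for some $z>0$. Take
$$s(\gamma)=Pe^{z\gamma},\qquad\kappa_l(\gamma)=\frac{z\,s(\gamma)}{e^{\beta_lz}-1},\qquad\gamma_1=0 .$$
The second condition in (2) holds with equality, and the first is equivalent to $F_\beta(z)\le1$. Lemma 1 gives $\Delta(b)\ge P-Pe^{z\gamma_0}$, and we let $\gamma_0\to-\infty$.

If instead $F_\beta(0)\le1$, take $s(\gamma)=\alpha(1+\gamma)$ and $\kappa_l(\gamma)=\alpha\gamma/\beta_l$, with $\gamma_0=0$ and $\gamma_1=P/\alpha-1$. Then (2) holds, so $\Delta(b)\ge P-\alpha$. Let $\alpha\to0$.

*Converse.* Fix $0<\tau<p_{\min}$. Suppose that along a sequence $\rho\to\infty$ there are codes with expected distortion at most $\rho^{-(P-\tau)-\alpha}$, for some $\alpha>0$. Put $T=\log(p_{\min}/\tau)$. We will show that
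$$\Big(1-\frac{\beta_{\max}}T\Big)\Phi(\beta)\le1.\tag{12}$$
When $\Phi>1$, this gives $T\le\beta_{\max}\Phi/(\Phi-1)$, and (5) follows.

*1) Virtual receivers.* For $x\in\mathbb R_+^L$, let $Y(x)$ be the channel output when link $l$ has SNR $\rho^{x_l/p_l}$. Let $d(x)$ be the minimum per-sample mean squared error of $S^k$ given $Y(x)$. A receiver with smaller SNRs observes a degraded version of $Y(x)$.

Suppose $x_l\le p_l$ for all $l$. By (1), the actual SNRs are all at most those of $x$ with probability $\rho^{-(P-|x|)+o(1)}$. Hence $d(x)\le\rho^{-(|x|-\tau)}$ for large $\rho$. Applying this to the point $sx/|x|\le x$, we obtain for any fixed $x$ and large $\rho$
$$d(x)\le\rho^{-(s-\tau)}\qquad\text{if }\tau\le s\le\min\{|x|,p_{\min}\}.\tag{13}$$

*2) Auxiliary source descriptions.* For $s\in[\tau,p_{\min}]$, let $U_s=S^k+N_s$. Here $N_s$ is white complex Gaussian noise of variance $\rho^{-(s-\tau)}$, independent of the source, the encoder and the channel. Couple these noises so that $U_s$ is a degraded version of $U_{s'}$ for $s<s'$. Define
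$$h_s(x)=\frac{I(X;Y(x)\mid U_s)}{k\log\rho}=\frac{I(X;Y(x))-I(U_s;Y(x))}{k\log\rho}.$$
The power constraint gives $h_s(0)\le|b|\log2/\log\rho$.

Raising the SNR of link $l$ from $a$ to $a'$ is equivalent to adding an observation $\tilde Y$ of $X_l$ at SNR $a'-a$, with independent noise. The information gained is
$$I(X;\tilde Y\mid Y(x),U_s)=\mathsf h(\tilde Y\mid Y(x),U_s)-\mathsf h(\tilde Y\mid X),$$
where $\mathsf h$ denotes differential entropy. This gain is nonnegative, and it can only decrease when the other links improve. It is also at most $n_l\log(a'/a)$, because $Y(x)$ already estimates $X_l$ with mean squared error at most $1/a$ per symbol. Thus $h_s$ is submodular, and it is nondecreasing and $\beta_l$-Lipschitz in $x_l$.

For $s<s'$ we have
$$0\le h_s(x)-h_{s'}(x)=\frac{I(U_{s'};Y(x)\mid U_s)}{k\log\rho}\le\frac{I(U_{s'};S^k\mid U_s)}{k\log\rho}\le s'-s .$$
If also $s'\le|x|$, then (13) and the Gaussian maximum entropy bound give
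$$I(U_{s'};Y(x))\ge k\log\frac{1+\rho^{-(s'-\tau)}}{d(x)+\rho^{-(s'-\tau)}}\ge k\big[(s'-\tau)\log\rho-\log2\big].$$
On the other hand,
$$I(U_s;Y(x))\le I(U_s;S^k)\le k\big[(s-\tau)\log\rho+\log2\big].$$

The Lipschitz bounds do not depend on $k$ or $\rho$. By the Arzelà–Ascoli theorem, a subsequence of the functions $(s,x)\mapsto h_s(x)$ converges locally uniformly. We denote the limit by $h_s(x)$ again. It is submodular, nondecreasing and $\beta_l$-Lipschitz in $x_l$, and it satisfies $h_s(0)=0$ and
$$h_s(x)-h_{s'}(x)\ge s'-s\qquad\text{for }\tau\le s\le s'\le\min\{|x|,p_{\min}\}.\tag{14}$$

*3) Averaging over scales.* Define
$$\eta(x)=\frac1T\int_\tau^{p_{\min}}h_s(sx)\,\frac{ds}{s^2}.$$
This function is nonnegative, submodular, and nondecreasing and $\beta_l$-Lipschitz in $x_l$. For $\lambda>1$, a change of variable gives
$$\frac{\eta(\lambda x)}\lambda=\frac1T\int_{\lambda\tau}^{\lambda p_{\min}}h_{s/\lambda}(sx)\,\frac{ds}{s^2}.$$

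Let $|x|\ge1$ and let $\lambda$ be close to one. We compare this integral with the one defining $\eta(x)$. On $[\lambda\tau,p_{\min}]$ we use (14). On $[p_{\min},\lambda p_{\min}]$ we use $h\ge0$. On $[\tau,\lambda\tau]$ we use $h_s(sx)\le\beta_{\max}s|x|$. The result is
$$\frac{\eta(\lambda x)}\lambda-\eta(x)\ge\frac1T\Big[\Big(1-\frac1\lambda\Big)(T-\log\lambda)-\beta_{\max}|x|\log\lambda\Big].$$
Divide by $\lambda-1$ and let $\lambda\to1$. At every point of differentiability with $|x|\ge1$, and hence at almost every such point,
$$\mathcal E\eta(x)\ge1-\beta_{\max}|x|/T .$$

Finally, let $\xi$ be a random vector with a smooth density supported in $(0,\delta)^L$, and put $\eta_\delta(x)=\mathbb E\,\eta(x+\xi)$. Then $\eta_\delta$ is smooth, nonnegative and submodular, with $\partial_l\eta_\delta\le\beta_l$. On the outer face,
$$\mathcal E\eta_\delta(x)=\mathbb E\big[\mathcal E\eta(x+\xi)-\xi\cdot\nabla\eta(x+\xi)\big]\ge1-\frac{\beta_{\max}(1+L\delta)}T-\beta_{\max}L\delta .$$
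If $T\le\beta_{\max}$, then (12) is trivial. Otherwise we apply Lemma 2 to $\eta_\delta$ and let $\delta\to0$, which gives (12). ∎

### D. Example: Few Links and Identical Links

The function $u\coth u$ has second derivative $2(u\coth u-1)/\sinh^2u>0$. By (3), $F_\beta$ therefore has a positive second derivative on $(0,\infty)$, and its slope at the origin is $1-L/2$.

*1) One or two links.* Here the minimum is at $z=0$, so full diversity is achievable if and only if $\sum_lp_l/b_l\le1$. For $L=1$ this recovers the condition $b_1\ge p_1$ of [4]. For $L=2$ the least total bandwidth ratio is $(\sqrt{p_1}+\sqrt{p_2})^2$, whereas the informed-transmitter bound only requires $p_1+p_2$.

*2) Three or more links.* Now the minimum is at some $z>0$, and $\Phi(\beta)<\sum_lp_l/b_l$. The region is strictly larger than $\{b:\sum_l p_l/b_l\le1\}$.

*3) Identical links.* Let $p_l=p$ and $\beta_l=\beta$ for all $l$. Substituting $y=e^{\beta z}-1$ in (3) shows that the least total bandwidth ratio for full diversity is $pL\,a_L$, where
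$$a_L=\inf_{y>0}\frac{(y+L)\log(1+y)}y .$$
This also covers $L$-block fading with one antenna at either end.

For $L\ge3$ the minimizer solves $y^2=L[(1+y)\log(1+y)-y]$, and $a_L=(y+L)^2/(L(1+y))$. This is the constant that Vovk and Wang [14, Prop. 6] found for merging dependent $p$-values by their harmonic mean. The equation for $y$ gives $y\sim L\log L$ and $a_L=\log(1+y)+1+o(1)$. Hence
$$a_L=\log L+\log\log L+1+o(1).$$

## V. Distortion Exponent near the Boundary of the Region

### A. Loss from a Small Bandwidth Shortage

Theorem 1 shows that any shortage of bandwidth reduces the exponent. With three or more links the reduction is very small.

**Theorem 2.** *Let $L\ge3$, and let $b^0$ be a bandwidth vector whose normalized ratios $\beta^0$ satisfy $\Phi(\beta^0)=1$. Let $z_0>0$ minimize $F_{\beta^0}$, and put*
$$K_0=\pi z_0\sqrt{F_{\beta^0}''(z_0)/2}.$$
*Then, as $\epsilon\downarrow0$,*
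$$p_{\min}\,e^{-\beta^0_{\max}/\epsilon}\ \le\ P-\Delta\Big(\frac{b^0}{1+\epsilon}\Big)\ \le\ \exp\Big(-\frac{K_0-o(1)}{\sqrt\epsilon}\Big).$$

Outside the region, the equation $F_\beta=1$ has no nonnegative real root. It does have complex roots close to the real axis. They give oscillating solutions of (2), and we use slightly less than half a period of one of them.

**Proof.** Let $\beta=\beta^0/(1+\epsilon)$. By (4), $\Phi(\beta)=1+\epsilon$, so the lower bound on the loss is (5).

For the upper bound, note that $F_{\beta^0}$ is analytic near $z_0$, with $F_{\beta^0}(z_0)=1$, $F_{\beta^0}'(z_0)=0$ and $F_{\beta^0}''(z_0)>0$. We can therefore write $F_{\beta^0}=1+\chi^2$ near $z_0$, where $\chi$ is analytic, $\chi(z_0)=0$ and $\chi'(z_0)=\sqrt{F_{\beta^0}''(z_0)/2}$.

For small $\epsilon$, solve $\chi(w)=\mathrm i\sqrt{\epsilon/(1+\epsilon)}$ near $z_0$, and put $\zeta=(1+\epsilon)w=z+\mathrm i\omega$. Then
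$$F_\beta(\zeta)=(1+\epsilon)F_{\beta^0}(w)=1,\qquad z\to z_0,\qquad\omega\sim\sqrt{2\epsilon/F_{\beta^0}''(z_0)} .$$
For a constant $B>0$ define
$$s(\gamma)=B\operatorname{Im}e^{\zeta\gamma},\qquad\kappa_l(\gamma)=B\operatorname{Im}\frac{\zeta e^{\zeta\gamma}}{e^{\beta_l\zeta}-1}.$$
Both conditions in (2) hold with equality.

Fix $0<\sigma<\pi/2$, and let $\gamma_0=\sigma/\omega$ and $\gamma_1=(\pi-\sigma)/\omega$. For small $\epsilon$, we have $\omega\gamma\in[\sigma,\pi-\sigma/2]$ throughout $[\gamma_0,\gamma_1+\beta_{\max}]$. The coefficients $\zeta$, $\zeta/(e^{\beta_l\zeta}-1)$ and $\zeta^2/(e^{\beta_l\zeta}-1)$ tend to positive real numbers. Hence $s'$, $\kappa_l$ and $\kappa_l'$ are positive on this interval.

Choose $B$ so that $s(\gamma_1)=P$. Lemma 1 gives
$$P-\Delta\le s(\gamma_0)=Pe^{-z(\pi-2\sigma)/\omega}.$$
Since $\sigma$ is arbitrary, the theorem follows. ∎

The loss is positive, yet it vanishes faster than every power of $\epsilon$. No piecewise algebraic function of $b$ behaves in this way.

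### B. Numerical Examples

Table I compares the exact threshold for identical single-antenna Rayleigh links with the earlier necessary and sufficient conditions. The exact values use the constants tabulated in [14]. For three such links, Theorem 2 holds with $K_0\approx0.93$.

**Table I. Total bandwidth ratio for full diversity on $L$ identical Rayleigh links**

| $L$ | Necessary [3] | Sufficient [3], [7] | Exact (Theorem 1) |
|---|---|---|---|
| 2 | 2 | 4 | 4 |
| 3 | 3 | 9 | 8.24 |
| 4 | 4 | 16 | 12.87 |
| 10 | 10 | 100 | 45.60 |
| 20 | 20 | 400 | 109.58 |
| 100 | 100 | 10000 | 745.87 |

As an example with unequal links, take $p=(1,2,4)$ and $b=(4.03,\,5.50,\,8.48)$. At $z=0.4$ the three terms of the first sum in (3) are just below $0.1$, $0.2$ and $0.3$. Hence $F_\beta(0.4)\le1$, and the full exponent $7$ is achievable with total bandwidth ratio $18.01$. Meeting the simpler condition $\sum_lp_l/b_l\le1$ would take a total of at least $(3+\sqrt2)^2\approx19.49$.

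## VI. Conclusions

We have characterized the bandwidth ratios at which a Gaussian source can be sent with full diversity over arbitrary independent fading links, without channel knowledge at the transmitter. Layered source coding with staggered superposition is optimal throughout this region. No analog or hybrid code enlarges the region.

Some questions remain open. We have not determined $\Delta(b)$ outside the region, and the two bounds of Theorem 2 differ in the power of $\epsilon$. Links with several antennas at both ends are not covered, because their eigenmodes cannot be given separate power allocations.

## Appendix: Code Structure and Proof of Lemma 1

*Code construction.* Choose a large integer $I$. Put $\delta=(\gamma_1-\gamma_0)/I$ and
$$s_i=s(\gamma_0+i\delta),\qquad s_i'=s'(\gamma_0+i\delta),\qquad\kappa_{l,i}=\kappa_l(\gamma_0+i\delta).$$
Divide link $l$ into $J_l=\lfloor\beta_l/\delta\rfloor$ slots of $\lfloor\delta p_lk\rfloor$ channel uses each. There are $I$ layers, indexed by $i=0,\dots,I-1$. Each layer has one independent Gaussian codebook that spans all slots of all links.

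In slot $j\in\{0,\dots,J_l-1\}$ of link $l$, layer $i$ has power
$$\rho^{-\kappa_{l,i+j}/p_l}-\rho^{-\kappa_{l,i+j+1}/p_l}.$$
These powers are nonnegative and sum to less than one in each slot.

Fix $0<\alpha<\min s'$. Layer $i$ carries $R_i=\delta(s_i'-\alpha)\log\rho$ nats per source sample. The Gaussian source is successively refinable [15]. So there is a layered source code whose first $i$ layers give a distortion arbitrarily close to $\exp(-\sum_{a<i}R_a)$, simultaneously for all $i$.

*Decoding.* The receiver decodes the layers in order and treats later layers as noise. Define the levels
$$x_l=p_l\min\{1,\ (1+\log G_l/\log\rho)^+\}.$$
The rates of layer $i$ in the slots of one link telescope. As $k\to\infty$, its mutual information per source sample is therefore at least
$$\delta\sum_lp_l\log\frac{1+G_l\,\rho^{1-\kappa_{l,i}/p_l}}{1+G_l\,\rho^{1-\kappa_{l,i+J_l}/p_l}} .$$
Each term is nonnegative and nondecreasing in $G_l$. Using $u^+\log\rho\le\log(1+\rho^u)\le u^+\log\rho+\log2$, we see that this expression is at least
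$$\delta\log\rho\sum_l\min\{(x_l-\kappa_{l,i})^+,\ \kappa_{l,i+J_l}-\kappa_{l,i}\}-\delta P\log2 .$$

The last sum is at least
$$\min\Big\{|x|-\sum_l\kappa_{l,i},\ \ \min_l\,(\kappa_{l,i+J_l}-\kappa_{l,i})\Big\}.$$
Suppose $|x|\ge s_i$. By (2) and the uniform continuity of the $\kappa_l$, this minimum exceeds $s_i'-\alpha/2$ once $I$ is large. Hence, for large $\rho$, layers $0,\dots,i$ all have rates strictly below their mutual informations.

The receiver decodes exactly the layers with $s_i\le|x|$. For fixed $\rho$, the standard random coding argument makes the error probability, averaged over the states, vanish as $k\to\infty$. We take source codewords of bounded energy per sample, so decoding errors add vanishing distortion.

*Expected distortion.* By (1), for every $q\in(0,1)$,
$$\mathbb E\,\rho^{q(p_l-x_l)}\le\mathbb E\max\{1,G_l^{-qp_l}\}<\infty .$$
Independence and Markov's inequality then give $\Pr\{|x|<s_i\}\le C_q\,\rho^{-q(P-s_i)}$, with $C_q$ independent of $\rho$.

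For large $I$ and all $i\le I$, we have $\sum_{a<i}R_a\ge(s_i-s_0-\alpha')\log\rho$, where $\alpha'=\alpha(\gamma_1-\gamma_0+1)$. Splitting according to the first layer that is not decoded, we obtain
$$D(\rho)\le\sum_{i=0}^{I-1}C_q\,\rho^{-q(P-s_i)}\,\rho^{-(s_i-s_0-\alpha')}+\rho^{-(P-s_0-\alpha')} .$$
Letting $q\to1$ gives $\Delta(b)\ge P-s_0-\alpha'$. Since $\alpha$ is arbitrary, the lemma follows. ∎
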